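\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}

\title{Convergence of the area-constrained elastic flow to a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
Hauser, Scharrer and West proved that a simple closed plane curve with less elastic energy than two optimal drops stays simple under the area-constrained elastic flow and converges to a critical point. We give a short proof of this theorem. One estimate for the discs that touch the curve yields both simplicity and a length bound. By building a drop out of one period of a critical point, we then show that circles are the only simple critical points below the energy threshold. This identifies the limit and makes the \L{}ojasiewicz--Simon inequality unnecessary.

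\tableofcontents

\section{Introduction}
The bending of a thin closed wire in the plane is classically measured by the integral of its squared curvature. This article concerns the gradient flow of this energy when the enclosed area is fixed and the length is left free.

For an immersed curve $\gamma:\Sph\to\R^2$, let $s$ be the arc length, $\tau=\partial_s\gamma=(\cos\theta,\sin\theta)$ the tangent, $\nu=(-\tau_2,\tau_1)$ the normal and $\kappa=\partial_s\theta$ the curvature. Simple closed curves are oriented counter-clockwise, so that $\nu$ points inwards. Energy, length and area are
\[
 \E(\gamma)=\int\kappa^2\,ds,\qquad \Len(\gamma)=\int ds,\qquad \A(\gamma)=-\frac12\int\gamma\cdot\nu\,ds .
\]
The gradient flow of $\E$ at fixed length was treated by \textsc{Dziuk--Kuwert--Sch\"atzle} \cite{DKS}, and the flow at fixed length and area by \textsc{Okabe} \cite{Okabe}. If only the area is prescribed, the circle minimizes $\E$ among simple curves, as shown by \textsc{Bucur--Henrot} \cite{BH} and \textsc{Ferone--Kawohl--Nitsch} \cite{FKN}. The corresponding flow
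\begin{equation}\label{eq:flow}
 \partial_t\gamma=-V\nu,\qquad V=2\partial_s^2\kappa+\kappa^3+\lambda,\qquad \lambda=-\frac1{\Len(\gamma)}\int\kappa^3\,ds,
\end{equation}
was recently studied by \textsc{Hauser--Scharrer--West} \cite{HSW}. Since $\int V\,ds=0$, it satisfies
\begin{equation}\label{eq:energy}
 \frac{d}{dt}\A(\gamma)=0,\qquad \frac{d}{dt}\E(\gamma)=-\int V^2\,ds .
\end{equation}
Closed curves with $V=0$ are called \emph{area-constrained elasticae}. The first result of \cite{HSW}, which we also reprove, is global existence.

\begin{theorem}\label{thm:global}
For every smooth immersion $\gamma_0:\Sph\to\R^2$, equation \eqref{eq:flow} has a unique smooth solution on $[0,\infty)\times\Sph$ with $\gamma(0,\cdot)=\gamma_0$.
\end{theorem}

Convergence is obtained below an energy threshold. A \emph{drop} is an immersed $W^{2,2}$-arc of total curvature $\int\kappa\,ds=\pi$ whose end points coincide and which is otherwise injective. Such a loop runs counter-clockwise, and $\A$ is the area it encloses. Let $\gamma_a^*$ be the optimal drop of \cite{BH}, which has the least energy among drops of area $a$.

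\begin{theorem}\label{thm:main}
Let $\gamma_0\in C^\infty(\Sph,\R^2)$ be simple and immersed, with
\[
 \A(\gamma_0)=a,\qquad \E(\gamma_0)<2\E(\gamma^*_{a/2}).
\]
Then the solution of \eqref{eq:flow} is simple at all times. After time-dependent translations and reparametrizations, it converges smoothly to a circle of area $a$.
\end{theorem}

This is the main theorem of \cite[Theorem~1.2]{HSW}, with the additional information that the limiting elastica is a circle. A brief further computation improves the convergence.

\begin{corollary}\label{cor:exp}
In Theorem~\ref{thm:main}, the maps $\gamma(t,\cdot)$ themselves converge, exponentially fast in every $C^j$-norm.
\end{corollary}

It is convenient to use the scale-invariant quantity $\Q=\E^2\A$ and to put $D=\Q(\gamma_a^*)$. Then $2\E(\gamma^*_{a/2})=\sqrt{8D/a}$, so the energy hypothesis reads $\Q(\gamma_0)<8D$. All we use about the optimal drop is its defining property:
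\begin{equation}\label{eq:drop}
 \Q\ge D\quad\text{for every drop.}
\end{equation}

The proof in \cite{HSW} has three parts. Simplicity is deduced from the analysis of self-contacts in \cite{BH}. The length is bounded by locating a narrow part of the curve and pinching it with inserted arcs; a related construction is due to \textsc{Goldman--Novaga--R\"oger} \cite{GNR}. Finally, subconvergence is upgraded to convergence by the constrained \L{}ojasiewicz--Simon inequality of \textsc{Rupp} \cite{Rupp}.

We replace these parts by two facts about a single simple curve with $\Q<8D$. First, it is touched at every point, from both sides, by discs of a controlled radius. The reason is that an inner parallel curve contains two drops as soon as it touches itself. This gives simplicity and the length bound together. Second, if the curve is an area-constrained elastica, it is a circle. Here the point is that inserting two straight segments turns one period of a nonconvex elastica into a drop, at no cost in energy or area. With only one possible limit, compactness gives full convergence.

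Several ingredients come from earlier work. The curvature estimates follow the method of \cite{DKS}. Comparing a curve with two drops is the idea of \cite{BH}, and the sliding of an arc in Lemma~\ref{lem:outer} appears in both \cite{BH} and \cite{FKN}. The area of an inner collar is also used in \cite{HSW}. The function $Z$ below is familiar from the noncollapsing estimate of \textsc{Andrews} \cite{And12}, and Lemma~\ref{lem:neck} is a one-sided form of the description of thickness by \textsc{Litherland--Simon--Durumeric--Rawdon} \cite{LSDR}. We prove each of these steps here. Besides linear Schauder theory, we rely on the following classical facts about closed plane curves, see \cite{doCarmo,Oss}.
\begin{itemize}
\item Fenchel's inequality: $\int|\kappa|\,ds\ge2\pi$.
\item The theorem of turning tangents: for a piecewise smooth simple curve, the total curvature and the exterior angles add up to $\pm2\pi$, according to the orientation.
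\item The four vertex theorem: the curvature of a smooth simple curve has at least four critical points.
\item The isoperimetric inequality $\Len^2\ge4\pi\A$, needed only for Corollary~\ref{cor:exp}.
\end{itemize}

Sections~\ref{sec:local} and~\ref{sec:global} establish local and global existence by standard methods. The new arguments are in Section~\ref{sec:convergence}, where we treat embeddedness, then the critical points, and then convergence.

\section{Local existence}\label{sec:local}
For non-integer $\beta>0$, let $H^\beta$ be the parabolic H\"older space $C^{\beta/4,\beta}([0,T]\times\Sph)$, with norm $|\cdot|_\beta$. We use the Schauder theorem for the Cauchy problem with periodic data.

\begin{theorem}[{\cite{Sol}}]\label{thm:schauder}
If $b,f\in H^\beta$ and $b>0$, there is exactly one $u\in H^{4+\beta}$ with $\partial_tu+b\,\partial_x^4u=f$ and $u(0,\cdot)=0$. It satisfies $|u|_{4+\beta}\le C|f|_\beta$, with $C$ independent of $f$.
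\end{theorem}

\begin{proposition}\label{prop:local}
For every smooth immersion $\gamma_0$, equation \eqref{eq:flow} has a unique smooth solution on a short time interval.
\end{proposition}

\begin{proof}
Let $\nu_0$ be the normal of $\gamma_0$. For small $u$, the curves $\gamma_0+u\nu_0$ have normal velocity $-V$ if and only if
\[
 \partial_tu+b[u]\,\partial_x^4u=f[u],\qquad b[u]=2|\partial_x(\gamma_0+u\nu_0)|^{-4}.
\]
Here $f[u]$ is a smooth function of $x,u,\dots,\partial_x^3u$ and $\lambda$, and $\lambda$ is a quotient of $x$-integrals of smooth functions of $x,u,\partial_xu,\partial_x^2u$. Rewrite the equation as
\[
 \partial_tu+b[0]\,\partial_x^4u=G(u):=(b[0]-b[u])\,\partial_x^4u+f[u].
\]
Fix $\alpha\in(0,1)$ and let $T\le1$. If $u\in H^{4+\alpha}$ and $u(0,\cdot)=0$, then for $j\le3$ the function $\partial_x^ju\in H^{1+\alpha}$ vanishes at $t=0$, so $|\partial_x^ju|_\alpha\le CT^{1/4}|u|_{4+\alpha}$. Thus, on the ball of such $u$ with $|u|_{4+\alpha}\le M$ and for small $T$, the map $G$ is Lipschitz into $H^\alpha$ with constant $C(M)T^{1/4}$. The Schauder constant for $b[0]$ is uniform in $T\le1$, since the right-hand side can be extended constantly in time. For every large $M$ and sufficiently small $T$, the contraction principle therefore gives a unique solution in this ball.

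If $u\in H^{4+\beta}$, then $b[u],f[u]\in H^{1+\beta}$, and so $u\in H^{5+\beta}$ by Theorem~\ref{thm:schauder}. Hence $u$ is smooth. Composing with the flow of a time-dependent vector field on $\Sph$ removes the tangential velocity and gives a solution of \eqref{eq:flow}. For a short time every smooth solution arises in this way, which proves uniqueness.
\end{proof}

\section{Global existence}\label{sec:global}
Let $\gamma$ be a smooth solution on $[0,T)$. We write $\|\cdot\|_p$ for the $L^p(ds)$-norm. Constants may depend on $\gamma_0$ and on the number of derivatives involved. The usual variation formulas \cite[Lemma~2.1]{DKS} read
\begin{equation}\label{eq:variation}
 \partial_t(ds)=\kappa V\,ds,\qquad \partial_t\partial_s=\partial_s\partial_t-\kappa V\partial_s,\qquad \partial_t\kappa=-\partial_s^2V-\kappa^2V .
\end{equation}
Fenchel's inequality, Cauchy--Schwarz and \eqref{eq:energy} give
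\begin{equation}\label{eq:lower}
 \Len(\gamma)\ge4\pi^2/\E(\gamma_0).
\end{equation}
For a smooth function $f$ on the curve and $0\le j\le k$, we have
\begin{equation}\label{eq:interpolation}
 \|\partial_s^jf\|_2\le\|f\|_2^{1-j/k}\|\partial_s^kf\|_2^{j/k},\qquad
 \|f\|_\infty^2\le\Len^{-1}\|f\|_2^2+2\|f\|_2\|\partial_sf\|_2 .
\end{equation}
The first inequality follows from Fourier series and H\"older's inequality, the second from the fundamental theorem of calculus.

\subsection{Uniform curvature bounds}

\begin{lemma}\label{lem:bounds}
For every $m\ge0$, we have $\|\partial_s^m\kappa\|_\infty\le C$ with $C$ independent of $t$ and $T$. The same holds for $\lambda$ and $\partial_s^mV$.
\end{lemma}

\begin{proof}
Let $P_n^\mu$ denote any linear combination, with constant coefficients, of products $\partial_s^{i_1}\kappa\cdots\partial_s^{i_n}\kappa$ with $i_1+\dots+i_n=\mu$. Induction on $m$ using \eqref{eq:variation} gives
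\[
 \partial_t\partial_s^m\kappa=-2\partial_s^{m+4}\kappa+P_3^{m+2}+P_5^m+\lambda P_2^m .
\]
Put $k=m+2$ and $y=\|\partial_s^m\kappa\|_2^2$. Integrating by parts twice, we obtain
\begin{equation}\label{eq:y}
 y'+4\|\partial_s^k\kappa\|_2^2=\int\partial_s^m\kappa\,\bigl(P_3^{m+2}+P_5^m+\lambda P_2^m\bigr)\,ds .
\end{equation}
Let $N=1+\|\partial_s^k\kappa\|_2$. Since $\|\kappa\|_2\le C$, the estimates \eqref{eq:lower} and \eqref{eq:interpolation} yield
\[
 \|\partial_s^j\kappa\|_2\le CN^{j/k}\quad(j\le k),\qquad
 \|\partial_s^j\kappa\|_\infty\le CN^{(j+1/2)/k}\quad(j<k),
\]
and $|\lambda|\le C\|\kappa\|_\infty\le CN^{1/(2k)}$.

In each product on the right of \eqref{eq:y}, at most one factor has order $k$ and none has higher order. Estimate two factors of highest order in $L^2$ and the others in $L^\infty$. A product of $n$ factors with $\mu$ derivatives then has integral at most $CN^{(\mu+n/2-1)/k}$. So the three terms are bounded by $CN^{(2m+3)/k}$, $CN^{(2m+2)/k}$ and $CN^{(2m+1)/k}$. As also $y\le CN^{2m/k}$, we find
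\[
 y'+y\le-4(N-1)^2+CN^{2-1/k}\le C .
\]
Hence $y\le\max\{y(0),C\}$. This holds for every $m$, and \eqref{eq:interpolation} gives the pointwise bounds. Finally, $|\lambda|\le\|\kappa\|_\infty^3$.
\end{proof}

\subsection{Proof of global existence}

\begin{lemma}\label{lem:parametrization}
Let $T\le\infty$ and suppose that $\int_0^T\|\partial_s^jV\|_\infty\,dt<\infty$ for all $j$. Then $\gamma(t,\cdot)$ converges smoothly to an immersion as $t\to T$, and
\[
 \|\partial_t\partial_x^j\gamma\|_\infty\le C\sum_{i\le j}\|\partial_s^iV\|_\infty .
\]
\end{lemma}

\begin{proof}
The function $g=\log|\partial_x\gamma|$ satisfies $\partial_tg=\kappa V$, so it is bounded. Since $\partial_x=e^g\partial_s$, the operator $\partial_x^j$ is a combination of the $\partial_s^i$, $i\le j$, whose coefficients are polynomials in $e^g,\partial_xg,\dots,\partial_x^{j-1}g$. Apply this to $\kappa V$ and use Lemma~\ref{lem:bounds}. By induction on $j$, the norm $\|\partial_t\partial_x^jg\|_\infty$ is integrable in time and $\partial_x^jg$ is bounded. Applying the same expansion to $\partial_t\gamma=-V\nu$ gives the estimate, and hence convergence. The limit is immersed because $g$ is bounded.
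\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
If the maximal time of existence were finite, Lemmas~\ref{lem:bounds} and~\ref{lem:parametrization} would give a smooth immersed limit at that time. Proposition~\ref{prop:local} would then extend the solution.
\end{proof}

\section{Convergence}\label{sec:convergence}

\subsection{Embeddedness}
In the next three lemmas, $\gamma$ is a simple closed curve which is $C^1$, piecewise smooth and parametrized by arc length, with $|\kappa|\le K$. Its interior is denoted by $\Omega$. For $r\ne0$, let $B_r(x)$ be the open disc of radius $|r|$ with centre
\[
 c_r(x)=\gamma(x)+r\nu(x).
\]
For $|r|<1/K$, the parallel curve $c_r$ has derivative $(1-r\kappa)\tau$, so it has the same unit tangent as $\gamma$. For $x\ne y$, put
\[
 Z(x,y)=\frac{2(\gamma(y)-\gamma(x))\cdot\nu(x)}{|\gamma(y)-\gamma(x)|^2}.
\]
Then $\gamma(y)\in B_r(x)$ if and only if $rZ(x,y)>1$.

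Suppose that $r>0$ and no disc $B_r(x)$ meets $\gamma$. For $0<\sigma<r$, the only point of $\gamma$ nearest to $c_\sigma(x)$ is then $\gamma(x)$, at distance $\sigma$, while $c_r(x)$ has distance $r$ from $\gamma$. Consequently,
\begin{equation}\label{eq:collar}
 \begin{gathered}
 \text{the segments }I_x=\{c_\sigma(x)\mid0<\sigma<r\}\text{ lie in }\Omega,\\
 \text{are pairwise disjoint and do not meet }c_r .
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:neck}
Suppose that $1/r=\sup Z>K$ or that $1/r=\inf Z<-K$. Then no disc $B_r(x)$ meets $\gamma$, and $c_r$ has a double point. Whenever $c_r(x)=c_r(y)$ with $x\ne y$, the segment from $\gamma(x)$ to $\gamma(y)$ is a diameter of $B_r(x)$. The two arcs of $\gamma$ between $x$ and $y$ have total curvatures $\pi$ and $\pi$ if $r>0$, and $-\pi$ and $3\pi$ if $r<0$.
\end{lemma}

\begin{proof}
Since $rZ\le1$, the discs do not meet $\gamma$. Taylor's formula gives $\limsup|Z|\le K$ at the diagonal, so the value $1/r$ is attained at some $x\ne y$. The disc $B_r(x)$ then touches $\gamma$ at $\gamma(y)$ from the same side as at $\gamma(x)$. Hence $c_r(x)=c_r(y)$.

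For any such pair, $u\mapsto|c_r(u)-\gamma(y)|$ attains its minimum $|r|$ at $u=x$. Thus $\tau(x)$ is orthogonal to $c_r(x)-\gamma(y)=r\nu(y)$, that is, $\nu(y)=\pm\nu(x)$. The plus sign would force $\gamma(x)=\gamma(y)$, so the segment is a diameter.

Together with this diameter, either arc forms a simple closed curve with two exterior angles. Both equal $\pi/2$ if $r>0$, and both equal $-\pi/2$ if $r<0$. By the theorem of turning tangents, the total curvature of the arc lies in $\{\pi,-3\pi\}$ or in $\{3\pi,-\pi\}$, respectively. The two total curvatures add up to $2\pi$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:inner}
Suppose that $\Q(\gamma)\le8q^2D$ with $0<q<1$, and put $\rho=(1-q)/K$. Then $Z\le1/\rho$, so all discs $B_\rho(x)$ lie in $\Omega$. Moreover, $\Len(\gamma)\le2\A(\gamma)/\rho$.
\end{lemma}

\begin{proof}
For the first claim we may assume $1/r=\sup Z>K$. Choose $x,y$ as in Lemma~\ref{lem:neck}. The diameter cuts $\Omega$ into two Jordan domains $\Omega_1$ and $\Omega_2$, adjacent to the arcs $[x,y]$ and $[y,x]$. For $u\in(x,y)$, the segment $I_u$ starts into $\Omega_1$. By \eqref{eq:collar}, it meets neither $\gamma$ nor the diameter. Hence $c_r([x,y])\subset\overline{\Omega}_1$.

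By Lemma~\ref{lem:neck}, every nondegenerate subinterval of $[x,y]$ at whose ends $c_r$ takes the same value has total curvature $\pi$, and so has length at least $\pi/K$. There is therefore a shortest one, and on it $c_r$ is a drop. This drop lies in $\overline{\Omega}_1$. The arc $[y,x]$ gives a second drop in $\overline{\Omega}_2$, so their areas satisfy $a_1+a_2\le\A(\gamma)$. By convexity and \eqref{eq:drop},
\[
 \sqrt{\frac{8D}{\A(\gamma)}}\le\sqrt{\frac D{a_1}}+\sqrt{\frac D{a_2}}\le\E(c_r)=\int\frac{\kappa^2}{1-r\kappa}\,ds\le\frac{\E(\gamma)}{1-rK}.
\]
Thus $1-rK\le q$, which means $r\ge\rho$.

Now apply \eqref{eq:collar} with radius $\rho$. The map $(x,\sigma)\mapsto c_\sigma(x)$ has Jacobian $1-\sigma\kappa$, so the segments cover an area $\rho\Len(\gamma)-\pi\rho^2\le\A(\gamma)$. Since $\Omega$ contains a disc of radius $\rho$, also $\pi\rho^2\le\A(\gamma)$. Adding the two inequalities proves the length bound.
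\end{proof}

\begin{lemma}\label{lem:outer}
Under the assumptions of Lemma~\ref{lem:inner}, we have $|Z|\le1/\rho$.
\end{lemma}

\begin{proof}
If not, then $\inf Z<-K$, and by Lemma~\ref{lem:neck} some arc has total curvature $-\pi$. Let $P=\gamma([x,y])$ be a shortest such arc and let $\Gamma$ be the complementary open arc. After a rotation, $\theta(x)=\pi/2$, $\theta(y)=-\pi/2$, and by minimality $|\theta|<\pi/2$ in between. So $P$ is a graph over a horizontal interval, of width $w>0$ say. Near either end point, $P$ lies above that point and $\Gamma$ lies below it.

We slide $P$ in the direction $e=(0,1)$. For $h\ge0$, let $\hat\gamma_h$ be the closed curve formed by $\Gamma$, $P+he$ and two vertical segments of length $h$. It is $C^1$ and piecewise smooth, with $|\kappa|\le K$, total curvature $2\pi$, energy $\E(\gamma)$ and area $\A(\gamma)-hw$. It is simple for
\[
 0\le h<h_*:=\inf\{h\ge0\mid(P+he)\cap\Gamma\ne\emptyset\},
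\]
so $h_*\le\A(\gamma)/w$. Choose $h_n\to h_*$ and $p_n\in P$ with $p_n+h_ne\in\Gamma$ and $p_n\to p$, and put $z=p+h_*e\in\overline\Gamma$. If $z$ were an end point of $P$, the graph property would give $p=z$. This is impossible, since near $z$ no point of $\Gamma$ lies above a point of $P$. Hence $z\in\Gamma$ and $h_*>0$.

Let $B$ be the inner disc of radius $\rho$ tangent to $\gamma$ at $p$. Lemma~\ref{lem:inner} applies to $\hat\gamma_h$ with the same $\rho$, so
\begin{equation}\label{eq:forbidden}
 \Gamma\text{ meets neither }P+he\text{ nor }B+he\quad\text{for }0\le h<h_* .
\end{equation}
If $p$ is not an end point of $P$, then $e\cdot\nu>0$ at $p$. Hence $z\in B+he$ for $h$ slightly less than $h_*$, contrary to \eqref{eq:forbidden}.

So $p$ is an end point, by symmetry the left one. By \eqref{eq:forbidden}, the arc $\Gamma$ avoids the open disc $B+h_*e$, whose rightmost point is $z$. Thus $\Gamma$ has a vertical tangent at $z$ and contains points $z'$ arbitrarily close to $z$ and strictly lower. If $z'$ is strictly to the left of $z$, it lies on the horizontal diameter of some $B+he$ with $0<h<h_*$. Otherwise, it lies on some $P+he$ with $0<h<h_*$. Both cases contradict \eqref{eq:forbidden}.
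\end{proof}

The two-sided bound keeps different parts of the curve apart in the limit.

\begin{lemma}\label{lem:limit}
If smooth simple curves $\gamma_n$ with $|Z|\le1/\rho$ converge in $C^1(\Sph,\R^2)$ to an immersion $\gamma$, then $\gamma$ is simple.
\end{lemma}

\begin{proof}
Suppose that $\gamma(x)=\gamma(y)$ with $x\ne y$. The inequality
\begin{equation}\label{eq:chord}
 2\rho\,|(\gamma_n(u)-\gamma_n(x))\cdot\nu_n(x)|\le|\gamma_n(u)-\gamma_n(x)|^2
\end{equation}
passes to the limit, and letting $u\to y$ shows $\tau(y)=\pm\tau(x)$. So $(\gamma(u)-\gamma(x))\cdot\tau(x)$ changes sign at $u=y$. Hence there are $y_n\to y$ such that the chord $\gamma_n(y_n)-\gamma_n(x)$ is parallel to $\nu_n(x)$. This chord is nonzero, so by \eqref{eq:chord} its length is at least $2\rho$. But its length tends to zero.
\end{proof}

\begin{proposition}\label{prop:embedded}
Under the assumptions of Theorem~\ref{thm:main}, there is $\rho>0$ such that at all times the solution is simple and satisfies $|Z|\le1/\rho$ and $\Len\le2a/\rho$.
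\end{proposition}

\begin{proof}
Define $q<1$ by $\Q(\gamma_0)=8q^2D$, and let $K$ be the curvature bound from Lemma~\ref{lem:bounds}. By \eqref{eq:energy}, $\Q$ does not increase. So Lemmas~\ref{lem:inner} and~\ref{lem:outer} give both estimates, with $\rho=(1-q)/K$, whenever the curve is simple. The set of such times contains $0$. It is open because embeddings form an open set in $C^1$, and closed by Lemma~\ref{lem:limit}.
\end{proof}

\subsection{Critical points}

\begin{proposition}\label{prop:critical}
Every smooth simple area-constrained elastica with $\Q<8D$ is a circle.
\end{proposition}

\begin{proof}
Let $\gamma$ be a simple area-constrained elastica which is not a circle, parametrized by arc length. We show that $\Q(\gamma)\ge8D$.

\emph{Step 1: normalization.} The equation $V=0$ says that $(2\kappa'\tau-\kappa^2\nu)'=-\lambda\tau$. Hence $2\kappa'\tau-\kappa^2\nu+\lambda\gamma$ is constant, compare \cite[Theorem~2.5]{BH}. Multiplying by $\nu$ and integrating gives $\E=-2\lambda\A$, so $\lambda<0$. After scaling and translating,
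\begin{equation}\label{eq:position}
 2\kappa''+\kappa^3=1,\qquad \gamma=2\kappa'\tau-\kappa^2\nu,\qquad \det(\gamma,\tau)=\kappa^2,\qquad \E=2\A .
\end{equation}
By uniqueness for this differential equation, $\kappa$ is even about each zero of $\kappa'$, and these zeros are simple. Let $\kappa$ be maximal at $0$ and let $\ell$ be the first positive zero of $\kappa'$. Then $\kappa'<0$ on $(0,\ell)$, and $\kappa$ has least period $2\ell$. Thus $\Len=2m\ell$ for an integer $m$, and
\begin{equation}\label{eq:period}
 \int_0^\ell\kappa\,ds=\frac\pi m,\qquad \int_0^\ell\kappa^2\,ds=\frac{\E}{2m}=\frac{\A}m .
\end{equation}
The four vertex theorem gives $m\ge2$. Write $\kappa_+=\kappa(0)>0$ and $\kappa_-=\kappa(\ell)$.

\emph{Step 2: the curve is not convex.} This also follows from the classification of \textsc{Andrews} \cite{And03}, but a direct estimate suffices. Suppose that $\kappa_-\ge0$ and put $S=\kappa_++\kappa_-$. By \eqref{eq:position}, $4\kappa'^2+\kappa^4-4\kappa$ is constant. Since $\kappa'$ vanishes where $\kappa=\kappa_\pm$, we get
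\[
 4\kappa'^2=(\kappa_+-\kappa)(\kappa-\kappa_-)\bigl(\kappa^2+S\kappa+S^2-\kappa_+\kappa_-\bigr)\le3S^2(\kappa_+-\kappa)(\kappa-\kappa_-).
\]
Therefore
\[
 \frac\pi m=\int_0^\ell\kappa\,ds\ge\frac2{\sqrt3\,S}\int_{\kappa_-}^{\kappa_+}\frac{k\,dk}{\sqrt{(\kappa_+-k)(k-\kappa_-)}}=\frac\pi{\sqrt3},
\]
contrary to $m\ge2$. So $\kappa$ changes sign at a unique point $s_0\in(0,\ell)$.

\emph{Step 3: angles.} By \eqref{eq:position}, $\gamma$ does not vanish on $[0,\ell]$. Rotate so that $\theta(0)=\pi/2$. Then $\gamma(0)$ lies on the positive horizontal axis. The polar angle $\varphi$ of $\gamma$, with $\varphi(0)=0$, is strictly increasing because $\varphi'=\kappa^2/|\gamma|^2$. Moreover,
\[
 \theta-\varphi=\arg(2\kappa'+i\kappa^2)\in[\pi/2,\pi]\quad\text{on }[0,\ell].
\]
This difference equals $\pi$ at $s_0$ and $\pi/2$ at $\ell$. With \eqref{eq:period} and $m\ge2$, we obtain
\[
 \theta(\ell)=\frac\pi2+\frac\pi m\le\pi,\qquad \varphi(\ell)=\frac\pi m\le\frac\pi2,\qquad \pi<\theta(s_0)<\frac{3\pi}2 .
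\]
Hence there is $s_1\in(s_0,\ell]$ with $\theta(s_1)=\pi$, and $\gamma(s_1)$ lies strictly above the horizontal axis. The vector $\tau(s_0)$ points towards the origin and has negative second component. So there is $h>0$ such that $\gamma(s_1)+h\tau(s_0)$ lies on the axis.

\emph{Step 4: a drop.} Let $\eta$ be the $C^1$-arc consisting of $\gamma|_{[0,s_0]}$, a straight segment of length $h$ in the direction $\tau(s_0)$, and $\gamma|_{[s_0,s_1]}+h\tau(s_0)$. Its tangent angle rises from $\pi/2$ to $\theta(s_0)<3\pi/2$ and then falls to $\pi$. Thus its first coordinate strictly decreases. Its second coordinate starts at $0$, strictly increases, and then strictly decreases to $0$. So $\eta$ is a graph which lies above the axis except at its ends. It leaves the axis at a right angle and returns tangentially. Together with its mirror image in the axis, it forms a drop $\delta$.

By \eqref{eq:period}, $\E(\delta)=2\int_0^{s_1}\kappa^2\,ds\le\E(\gamma)/m$. The straight segment is radial and contributes nothing to $\A(\delta)=\int\det(\eta,\eta')$. Since $-\pi/2<\theta-\theta(s_0)\le0$ on $[s_0,s_1]$,
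\[
 \A(\delta)=\int_0^{s_1}\det(\gamma,\tau)\,ds+h\int_{s_0}^{s_1}\sin\bigl(\theta-\theta(s_0)\bigr)\,ds\le\int_0^\ell\kappa^2\,ds=\frac{\A(\gamma)}m .
\]
Now \eqref{eq:drop} gives $\Q(\gamma)\ge m^3\Q(\delta)\ge8D$.
\end{proof}

\subsection{Full convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:embedded} and \eqref{eq:lower}, the solution is simple and its length stays between two positive constants. By Lemma~\ref{lem:bounds}, all arc-length derivatives of $\kappa$ are bounded. It follows from \eqref{eq:variation} that $t\mapsto\|V\|_2^2$ has bounded derivative. This function is integrable by \eqref{eq:energy}, so it tends to zero.

Put $R=\sqrt{a/\pi}$. Let $\tilde\gamma(t)$ be the constant speed parametrization of $\gamma(t)$ over $\R/2\pi\mathbb Z$ that starts at a point with $\tau=(0,1)$, translated so that this point is $(R,0)$. These curves are bounded in every $C^j$, and their speed is bounded below. So every sequence $t_n\to\infty$ has a subsequence along which they converge smoothly to an immersion.

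Any such limit has $V=0$, area $a$ and $\Q\le\Q(\gamma_0)<8D$. It is simple by Proposition~\ref{prop:embedded} and Lemma~\ref{lem:limit}. By Proposition~\ref{prop:critical} it is a circle, and our normalization makes it $x\mapsto R(\cos x,\sin x)$. As the limit does not depend on the sequence, $\tilde\gamma(t)$ converges smoothly to this circle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Put $\bar\kappa=2\pi/\Len$ and $v=\kappa-\bar\kappa$. By Theorem~\ref{thm:main}, $\bar\kappa\to1/R$, $\|v\|_\infty\to0$, and $F=\E-2\pi/R$ decreases to zero. Up to a remainder with $L^2$-norm $o(1)\|v\|_2$, the velocity $V$ equals $(2\partial_s^2+3\bar\kappa^2)v$. The eigenvalues $(3-2n^2)\bar\kappa^2$, $n\in\mathbb Z$, of this operator have modulus at least $\bar\kappa^2$. Hence $\|v\|_2\le2R^2\|V\|_2$ for large $t$. Since $\Len\ge2\pi R$ by the isoperimetric inequality,
\[
 F=\|v\|_2^2+\frac{4\pi^2}{\Len}-\frac{2\pi}R\le\|v\|_2^2\le4R^4\|V\|_2^2=-4R^4F' .
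\]
So $F$ decays exponentially. By \eqref{eq:interpolation} with $k=2j+2$, Lemma~\ref{lem:bounds} and the length bound, $\|\partial_s^jV\|_\infty\le C\|V\|_2^{1/2}$. H\"older's inequality and \eqref{eq:energy} then give
\[
 \int_t^{t+1}\|\partial_s^jV\|_\infty\,dt'\le CF(t)^{1/4}.
\]
The claim follows from Lemma~\ref{lem:parametrization} with $T=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And03}
B.~Andrews.
\newblock Classification of limiting shapes for isotropic curve flows.
\newblock {\em J. Amer. Math. Soc.}, 16(2):443--459, 2003.

\bibitem{And12}
B.~Andrews.
\newblock Noncollapsing in mean-convex mean curvature flow.
\newblock {\em Geom. Topol.}, 16(3):1413--1418, 2012.

\bibitem{BH}
D.~Bucur and A.~Henrot.
\newblock A new isoperimetric inequality for elasticae.
\newblock {\em J. Eur. Math. Soc.}, 19(11):3355--3376, 2017.

\bibitem{doCarmo}
M.~P. do~Carmo.
\newblock {\em Differential geometry of curves and surfaces}.
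\newblock Prentice-Hall, Englewood Cliffs, NJ, 1976.

\bibitem{DKS}
G.~Dziuk, E.~Kuwert, and R.~Sch\"atzle.
\newblock Evolution of elastic curves in $\mathbb{R}^n$: existence and computation.
\newblock {\em SIAM J. Math. Anal.}, 33(5):1228--1245, 2002.

\bibitem{FKN}
V.~Ferone, B.~Kawohl, and C.~Nitsch.
\newblock The elastica problem under area constraint.
\newblock {\em Math. Ann.}, 365(3-4):987--1015, 2016.

\bibitem{GNR}
M.~Goldman, M.~Novaga, and M.~R\"oger.
\newblock Quantitative estimates for bending energies and applications to non-local variational problems.
\newblock arXiv:1801.01418, 2018.

\bibitem{HSW}
F.~Hauser, C.~Scharrer, and A.~West.
\newblock Existence and convergence of the area-constrained elastic flow.
\newblock arXiv:2606.30301, 2026.

\bibitem{LSDR}
R.~A. Litherland, J.~Simon, O.~Durumeric, and E.~Rawdon.
\newblock Thickness of knots.
\newblock {\em Topology Appl.}, 91(3):233--244, 1999.

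\bibitem{Okabe}
S.~Okabe.
\newblock The motion of elastic planar closed curves under the area-preserving condition.
\newblock {\em Indiana Univ. Math. J.}, 56(4):1871--1912, 2007.

\bibitem{Oss}
R.~Osserman.
\newblock The four-or-more vertex theorem.
\newblock {\em Amer. Math. Monthly}, 92(5):332--337, 1985.

\bibitem{Rupp}
F.~Rupp.
\newblock On the \L{}ojasiewicz--Simon gradient inequality on submanifolds.
\newblock {\em J. Funct. Anal.}, 279(8):108708, 2020.

\bibitem{Sol}
V.~A. Solonnikov.
\newblock On boundary value problems for linear parabolic systems of differential equations of general form.
\newblock {\em Trudy Mat. Inst. Steklov.}, 83:3--163, 1965.

\end{thebibliography}

\end{document}
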